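\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{A short proof of the crossover for characteristic polynomials
of random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to the theorem of T.~Shcherbina \cite{TSh:20} on the second
correlation function of characteristic polynomials of $n\times n$ Gaussian
Hermitian band matrices with variance profile $J=(-W^2\Delta+1)^{-1}$ in the
critical regime $W\sim\sqrt n$. We give a short self-contained proof, in which
the resolvent analysis of the transfer operator is replaced by pathwise estimates
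for one of its powers, written as a Brownian expectation. The same argument
covers the whole range $n^\eta\le W\le n^{1-\eta}$.
\end{abstract}

\section{Introduction}

Let $H$ be a Hermitian $n\times n$ matrix with centered Gaussian entries and
covariance
\begin{equation}\label{ban}
\E\{H_{ij}H_{lk}\}=\delta_{ik}\delta_{jl}J_{ij},\qquad J=(-W^2\Delta+1)^{-1},
\end{equation}
where $\Delta$ is the Neumann Laplacian on $\{1,\dots,n\}$. The variances
$J_{ij}$ decay exponentially in $|i-j|/W$, so $H$ is a random band matrix (RBM)
of bandwidth $W$. As $n,W\to\infty$, its eigenvalue distribution approaches the
semicircle law \cite{BMP:91,MPK:92}, with density
\[
\rho(E)=\frac{1}{2\pi}\sqrt{4-E^2},\qquad |E|\le 2.
\]

It was predicted in \cite{CMI:90,FM:91} that one-dimensional RBM pass from
localized eigenvectors and Poisson statistics to delocalized eigenvectors and
Wigner--Dyson statistics as $W$ crosses $\sqrt n$. Much of this picture has now
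been established for various models: see \cite{YY:25,ER:25} for delocalization,
\cite{Dr:25} for localization, and \cite{GR:26} for the critical point process of
a block model.

The threshold was first detected rigorously in the second correlation function of
characteristic polynomials,
\[
F_2(x_1,x_2)=\E\{\det(x_1-H)\det(x_2-H)\}.
\]
For $E\in(-2,2)$ and real $\xi$ put
\begin{equation}\label{Fbar}
\bar F_2(\xi)=\frac{F_2(E+\varepsilon,E-\varepsilon)}{F_2(E,E)},\qquad
\varepsilon=\frac{\xi}{2n\rho(E)}.
\end{equation}
On the two sides of the threshold the following is known (we will not use it).

\begin{theorem}[\cite{TSh:14,SS:17}]\label{thm:old}
As $n\to\infty$, the function $\bar F_2(\xi)$ tends to $\sin(\pi\xi)/\pi\xi$ if
$n^{1/2+c}\le W\le n$ with a fixed $c>0$, and to $1$ if
$1\ll W\le\sqrt{n/(C\log n)}$ with $C$ large enough.
\end{theorem}

The limit at the threshold was found in \cite{TSh:20}. To state it, equip the
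unit sphere $\mathbb S^2=U(2)/(U(1)\times U(1))$ with the uniform probability
measure. Let $\Delta_U\ge0$ be its Laplace operator, with eigenvalues
$\ell(\ell+1)$, and let $\hat\nu$ be multiplication by the height function
$\nu=1-2|U_{12}|^2$. On functions of $x=|U_{12}|^2$ one has
$\Delta_U=-\frac{d}{dx}x(1-x)\frac{d}{dx}$. Our aim is a short proof of the
following statement.

\begin{theorem}\label{thm:main}
Fix $E\in(-2,2)$ and $\eta\in(0,1/2)$. If $n\to\infty$ and
$n^\eta\le W\le n^{1-\eta}$, then
\begin{equation}\label{main}
\bar F_2(\xi)=\big(e^{-C^*\Delta_U-i\pi\xi\hat\nu}\,1,1\big)+o(1),\qquad
C^*=\frac{n}{(2\pi\rho(E))^2W^2},
\end{equation}
uniformly for $\xi$ in compact subsets of $\mathbb R$. The inner product is that
of $L_2[\mathbb S^2]$.
\end{theorem}

\begin{remark}
For $n=C_*W^2$ we have $C^*=C_*/(2\pi\rho(E))^2$, and (\ref{main}) is Theorem 1.2
of \cite{TSh:20}. The factor $\pi$ in front of $\xi$ is missing from the
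statement in the arXiv version of that paper, but it is present in the remark
after the statement and in the proof.
\end{remark}

\begin{remark}
As noted in \cite{TSh:20}, the main term of (\ref{main}) tends to
$\sin(\pi\xi)/\pi\xi$ as $C^*\to0$ and to $1$ as $C^*\to\infty$. In our range of
$W$, the limits of Theorem \ref{thm:old} therefore hold as soon as
$W^2/n\to\infty$ and $W^2/n\to0$ respectively.
\end{remark}

We start from the same place as \cite{TSh:20}. The integral representation of
$F_2$ is due to \cite{TSh:14}. The transfer operator, the identification of its
saddle points, and the use of polar coordinates and spherical harmonics are due
to \cite{SS:17}. A harmonic approximation for non-self-adjoint transfer operators
was developed earlier, for a model with one saddle, in \cite{DS:16}.

From there, \cite{TSh:20} integrates the resolvent along a contour adapted to the
top eigenvalues. This requires Hermite bases at each saddle, a cutoff in the
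spherical harmonics, several Schur complement reductions, and the resolvent
bounds of \cite{SS:17}. The later papers \cite{TSh:22,SS:26} on related ensembles
also rest on a spectral analysis of the one-step operator. We need none of these
estimates. We write about $W\sqrt{\log W}$ steps of the transfer operator as a
Brownian expectation, estimate the integrand path by path, and iterate by the
classical stability and consistency argument for semigroups (cf.~\cite{Tr:58}).
The only outside tools are the Feynman--Kac and Mehler formulas and the Riesz
projection onto an isolated eigenvalue.

Section 2 introduces the transfer operator and explains the plan. Section 3
derives the integral representation and collects three facts about Brownian
motion. Theorem \ref{thm:main} is proved in Section 4.

Throughout, $W$ is large. The positive constants $C,c$, and the rates in all
$O(\cdot)$ and $o(\cdot)$ terms, depend only on $E$, $\eta$ and a bound for
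$|\xi|$. For vectors and operators these symbols refer to the norm, and
$O(W^{-\infty})$ means $O(W^{-p})$ for every $p$.

\section{Outline of the proof of Theorem \ref{thm:main}}

Regard $\mathrm{Herm}(2)$ as the Euclidean space $\mathbb R^4$ with
$|X|^2=\Tr X^2$, and set $\mathcal H=L_2[\mathrm{Herm}(2)]$. Let $a\ge b$ be the
eigenvalues of $X$, let $L=\mathrm{diag}\{1,-1\}$, and define
\[
a_\pm=\pm\pi\rho(E)=\pm\sqrt{1-E^2/4},\qquad
w(y)=(E/2+iy)^{1/2}\,e^{(a_+^2-y^2-iEy)/4},
\]
with the principal branch of the root. Put
\[
f(X)=w(a)w(b),\qquad f_\xi(X)=f(X)\,e^{-i\varepsilon\Tr(XL)/2}.
\]
The transfer operator $K_\xi$ acts in $\mathcal H$ and has the symmetric kernel
\begin{equation}\label{K}
K_\xi(X,Y)=f_\xi(X)\,\frac{W^4}{4\pi^2}\,e^{-W^2|X-Y|^2/2}\,f_\xi(Y).
\end{equation}

\begin{proposition}[\cite{TSh:14,SS:17}]\label{p:repr}
There is $Z=Z(n,W,E)>0$ such that
\[
F_2(E+\varepsilon,E-\varepsilon)
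=Z\,e^{n\varepsilon^2}\,(K_\xi^{n-1}f_\xi,\bar f_\xi).
\]
\end{proposition}

A proof is included in Section 3.

\medskip
\noindent\textbf{Saddle points.}
We have $|w(y)|^4=ue^{1-u}$ with $u=y^2+E^2/4$. Hence $|w(a_\pm)|=1$ and
$|w(y)|\le e^{-c(|y|-a_+)^2}$. Thus $|f|=1$ exactly at the two points
$X_\pm=a_\pm I$ and on the sphere $\Sigma=\{X:a=a_+,\ b=a_-\}$, and
\begin{equation}\label{decay}
|f_\xi(X)|\le e^{-c\,d(X)^2},\qquad
d(X)=\mathrm{dist}\big(X,\Sigma\cup\{X_+,X_-\}\big).
\end{equation}
Differentiating $\log w$ twice at $a_+$ gives
\begin{equation}\label{taylor}
w(a_++y)=\overline{w(a_--y)}=w(a_+)\,e^{-\omega^2y^2/4+O(|y|^3)},\qquad
\omega^2=a_+(2a_++iE),
\end{equation}
as $y\to0$. Since $\Re\,\omega^2>0$, we may take $|\arg\omega|<\pi/4$.

\medskip
\noindent\textbf{Polar coordinates.}
The coordinate of $X$ along $I/\sqrt2$ is $(a+b)/\sqrt2$. The traceless part of
$X$ is a vector of length $(a-b)/\sqrt2$ in $\mathbb R^3$. Its direction is a
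point of $\mathbb S^2$, and $\Tr(XL)=(a-b)\nu$. Multiplication by
$\sqrt{2\pi}\,(a-b)$ is therefore a unitary identification
\begin{equation}\label{polar}
\mathcal H\cong L_2[\{a>b\}]\otimes L_2[\mathbb S^2],
\end{equation}
which commutes with complex conjugation. We write $Q_\ell$ for the projection in
$L_2[\mathbb S^2]$ onto the spherical harmonics of degree $\ell$.

\medskip
\noindent\textbf{The plan.}
The weight $f$ is complex, and replacing it by $|f|$ during $m$ steps can cost a
factor $e^{Cm/W}$. This is too much for $m=n$, so we cut the chain into blocks.
From now on
\begin{equation}\label{scales}
k=[W\sqrt{\log W}\,],\qquad k\le m\le 2k,\qquad
\delta=\frac{\log W}{\sqrt W},\qquad \gamma_m=e^{-m\Re\omega/W}.
\end{equation}
The number $\gamma_m$ will be the size of $K_\xi^m$. We will use repeatedly that
\begin{equation}\label{sizes}
\gamma_m=W^{-o(1)},\qquad \gamma_m\log W\to0,\qquad
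m\delta^3=W^{-1/2+o(1)},\qquad W^{-1/\eta}\le \frac mn\le W^{-\eta/2}.
\end{equation}

A block is short enough for us to replace $f$ by its Gaussian approximation,
estimating the error $O(m\delta^3)\ll\gamma_m$ by absolute values. It is also
long enough for the resulting harmonic oscillators to reach their ground states.
Each oscillator contributes a factor of modulus $\gamma_m^{1/2}$. There are two
of them near $\Sigma$ and four near $X_\pm$, so $\Sigma$ dominates. Along
$\Sigma$ a block acts approximately as
\begin{equation}\label{S}
S=e^{-i\beta\hat\nu}e^{-\theta\Delta_U},\qquad
\beta=\frac{\pi\xi m}{n}=2a_+\varepsilon m,\qquad
\theta=\frac{C^*m}{n}=\frac{m}{4a_+^2W^2}.
\end{equation}

These statements are made precise in Theorem \ref{thm:key}. The error of the
Gaussian approximation is too large to be summed over all blocks. However, it
only changes the top eigenvalue and eigenvector of a $\xi$-independent operator
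in the variables $(a,b)$, and these cancel in (\ref{Fbar}). The remaining errors
are small compared with the damping in $S$ or with $k/n$, so they do not
accumulate. The product of the operators $S$ then gives (\ref{main}).

\section{Preliminary results}

\noindent\textit{Proof of Proposition \ref{p:repr}.}
Let $Y$ be a $2n\times2n$ matrix and $\partial_{p,q}=\partial/\partial Y_{pq}$.
For any matrix $V$ with centered jointly Gaussian entries,
\[
\E\det(Y+V)=e^{\mathcal D}\det Y,\qquad
\mathcal D=\frac12\sum\E\{V_{pq}V_{rs}\}\,\partial_{p,q}\partial_{r,s},
\]
where the exponential series terminates. Let $X_1,\dots,X_n\in\mathrm{Herm}(2)$
have the Gaussian density proportional to
\[
\exp\Big\{-\frac12\sum_{j,l}(J^{-1})_{jl}\Tr X_jX_l\Big\}
=\exp\Big\{-\frac{W^2}2\sum_{j=1}^{n-1}\Tr(X_{j+1}-X_j)^2
-\frac12\sum_{j=1}^n\Tr X_j^2\Big\}.
\]
Label rows and columns by pairs $j\alpha$ with $j\le n$ and $\alpha=1,2$. The
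choices $V=-H\otimes I_2$ and $V=i\,\mathrm{diag}\{X_1,\dots,X_n\}$ give
\[
\mathcal D_1=\frac12\sum J_{jl}\,
\partial_{j\alpha,l\alpha}\,\partial_{l\alpha',j\alpha'},\qquad
\mathcal D_2=-\frac12\sum J_{jl}\,
\partial_{j\alpha,j\alpha'}\,\partial_{l\alpha',l\alpha}.
\]
The determinant is antisymmetric in its columns, so
$\partial_{p,q}\partial_{r,s}\det=-\partial_{p,s}\partial_{r,q}\det$. Hence
$\mathcal D_1\det=\mathcal D_2\det$. Since $\mathcal D_1$ and $\mathcal D_2$
commute, also $e^{\mathcal D_1}\det=e^{\mathcal D_2}\det$. At
$Y=I_n\otimes(E+\varepsilon L)$ this reads
\[
F_2(E+\varepsilon,E-\varepsilon)=\E\prod_{j=1}^n\det(E+\varepsilon L+iX_j).
\]
The integrand is a polynomial times a Gaussian, so we may shift every $X_j$ by
$i(E/2+\varepsilon L)$. The differences $X_{j+1}-X_j$ do not change, and the
factor at site $j$ becomes
\[
\det(E/2+iX_j)\,e^{-\Tr(X_j+iE/2+i\varepsilon L)^2/2}
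=e^{E^2/4-a_+^2}\,e^{\varepsilon^2}f_\xi(X_j)^2.
\]
Comparison with (\ref{K}) proves the proposition. $\Box$

\medskip

Put $h=W^{-2}$ and $t=mh$. Let $(B_s)_{0\le s\le t}$ be a standard Brownian motion
in a Euclidean space of dimension at most four, started at $x$ under $\E_x$. A
bounded functional $\Phi$ of the path defines an operator in $L_2$ by
\[
(\T[\Phi]u)(x)=\E_x\{\Phi\,u(B_t)\}.
\]
The Gaussian factor in (\ref{K}) is the transition density of $B$ in
$\mathrm{Herm}(2)$ over time $h$. Therefore
\begin{equation}\label{path}
K_\xi^m=\T[\Phi_\xi],\qquad
\Phi_\xi=\prod_{j=1}^mf_\xi(B_{(j-1)h})\,f_\xi(B_{jh}),\qquad |\Phi_\xi|\le1.
\end{equation}
Call a path \emph{good} if its diameter is at most $\delta$ and its diameter over
each interval $[(j-1)h,jh]$ is at most $\delta^2$. Call it \emph{bad} otherwise.

\begin{lemma}\label{l:path}
For every bounded $\Phi$,
\[
\|\T[\Phi]\|\le\sup_{\rm good}|\Phi|+O(W^{-\infty})\sup_{\rm bad}|\Phi|.
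\]
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:path}.}
We have $|\T[\Phi]u(x)|^2\le\E_x|\Phi|^2\cdot\E_x|u(B_t)|^2$ and
$\int\E_x|u(B_t)|^2dx=\|u\|^2$. Thus $\|\T[\Phi]\|^2\le\sup_x\E_x|\Phi|^2$. By the
reflection principle, the probability of a bad path is at most
\[
Ce^{-c\delta^2/t}+Cme^{-c\delta^4/h}=O(W^{-\infty}),
\]
because $\delta^2/t\ge\frac12\log^{3/2}W$ and $\delta^4/h=\log^4W$. $\Box$

\begin{lemma}\label{l:osc}
In dimension one, let $G_\omega=\T\big[\exp\{-\frac12\omega^2W^2\int_0^tB_s^2ds\}\big]$,
and let $\Pi_\omega$ be the operator with kernel
$(\omega W/\pi)^{1/2}e^{-\omega W(x^2+y^2)/2}$. Then
\[
G_\omega=e^{-\omega m/(2W)}\big(\Pi_\omega+O(\gamma_m)\big),\qquad
\|\Pi_\omega\|\le C.
\]
The same holds with $\bar\omega$ in place of $\omega$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:osc}.}
Rescale space by $W^{1/2}$ and time by $W$. This removes $W$ from the formulas and
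turns $t$ into $\tau=m/W$. With $\zeta=e^{-\omega\tau}$, Mehler's formula (see
\cite{Si:79}) states that the kernel of $G_\omega$ is
\[
e^{-\omega\tau/2}\cdot\Big(\frac{\omega}{\pi(1-\zeta^2)}\Big)^{1/2}
\exp\Big\{-\frac\omega2\cdot\frac{(1+\zeta^2)(x^2+y^2)-4\zeta xy}{1-\zeta^2}\Big\}.
\]
It extends from $\omega>0$ to $|\arg\omega|<\pi/4$ by analyticity. Indeed, in this
sector the kernel is the heat kernel times the Brownian bridge average of a
bounded analytic function of $\omega$.

Omit the factor $e^{-\omega\tau/2}$ and view the rest as a function of $\zeta$. At
$\zeta=0$ it is the kernel of $\Pi_\omega$, and for small $|\zeta|$ its
$\zeta$-derivative is bounded by $Ce^{-c(x^2+y^2)}$. Since $|\zeta|=\gamma_m$, both
claims hold even in the Hilbert--Schmidt norm. $\Box$

\medskip

Finally, we recall the heat semigroup in polar coordinates. Under (\ref{polar}),
half the Laplacian of $\mathbb R^4$ becomes
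\[
\tfrac12(\partial_a^2+\partial_b^2)-(a-b)^{-2}\Delta_U
\]
with the Dirichlet condition at $a=b$. On harmonics of degree $\ell$ the last term
is the potential $\ell(\ell+1)/(a-b)^2$, and $f$ depends only on $(a,b)$. So the
Feynman--Kac formula gives
\begin{equation}\label{skew}
K_0^m=\sum_{\ell\ge0}
\T\big[\mathbf 1_{\{a_s>b_s\text{ for all }s\le t\}}\,
\Phi_0\,e^{-\ell(\ell+1)A}\big]\otimes Q_\ell,\qquad
A=\int_0^t\frac{ds}{(a_s-b_s)^2}.
\end{equation}
Here $B_s=(a_s,b_s)$ is a \emph{planar} Brownian motion, and $\Phi_0$ is defined by
(\ref{path}) with $f_0(a,b)=w(a)w(b)$. This is the usual skew product
decomposition of Brownian motion in $\mathbb R^3$, see \cite[\S7.15]{IM:65}.

\section{Proof of Theorem \ref{thm:main}}

Let $\Omega_0$, $\Omega_+$, $\Omega_-$ be the $2\delta$-neighbourhoods of $\Sigma$,
$X_+$, $X_-$. Under (\ref{polar}),
\[
\mathcal H_0:=L_2[\Omega_0]=L_2[D]\otimes L_2[\mathbb S^2],
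\]
where $D$ is the disc of radius $2\delta$ centered at $(a_+,a_-)$. On $D$ define
\[
\psi(a,b)=c_W\,e^{-W(\omega(a-a_+)^2+\bar\omega(b-a_-)^2)/2},\qquad
\Pi u=\psi\int_D\psi u,
\]
where $c_W=(|\omega|W/\pi)^{1/2}(1+O(W^{-\infty}))$ is chosen so that
$\int_D\psi^2=1$. Then $\Pi$ is a rank one projection, in general not orthogonal,
and Gaussian integration gives
\begin{equation}\label{psi}
\|\psi\|\le C,\qquad \Big|\int_D\psi\Big|\ge cW^{-1/2}.
\end{equation}
Operators defined on a subspace of $\mathcal H$ are extended by zero on its
orthogonal complement. Everything we need to know about one block is contained in
the next theorem.

\begin{theorem}\label{thm:key}
Let $k\le m\le2k$, let $\beta,\theta$ be as in (\ref{S}), and put
$\mu_\ell=e^{-\theta\ell(\ell+1)}$. There are operators $M_\ell$ in $L_2[D]$ and $R$
in $L_2[\Omega_+\cup\Omega_-]$, all independent of $\xi$, such that
\begin{gather}
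K_\xi^m=e^{-i\beta\hat\nu}\sum_{\ell\ge0}M_\ell\otimes Q_\ell+R+O(\delta m/n),
\label{key1}\\
\|M_\ell-\mu_\ell M_0\|\le C\delta\,(1-\mu_\ell)\quad\text{for all }\ell\ge0,
\label{key2}\\
M_0=\gamma_m\Pi+O(\gamma_m^2),\qquad R=O(\gamma_m^2).\label{key3}
\end{gather}
\end{theorem}

We first show how Theorem \ref{thm:main} follows.

\medskip
\noindent\textit{Step 1: the two end blocks.}
By (\ref{taylor}) and (\ref{polar}), the component of $f_\xi$ in $\mathcal H_0$
equals $\sqrt{8\pi}\,a_++O(\delta)$ pointwise on $D\times\mathbb S^2$. Since
$\|\mathbf 1_D\|\le C\delta$, it is
$\sqrt{8\pi}\,a_+\mathbf 1_D\otimes1+O(\delta^2)$ in norm. The components of $f_\xi$
in $L_2[\Omega_\pm]$ are $O(\delta^2)$, and $\|f_\xi\|\le C$. Theorem \ref{thm:key}
thus gives
\[
K_\xi^mf_\xi=z_m\,\psi\otimes e^{-i\beta\nu}
+O\big(\delta(\gamma_m^2+\delta+m/n)\big),\qquad
z_m=\sqrt{8\pi}\,a_+\gamma_m\int_D\psi.
\]
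The number $z_m$ does not depend on $\xi$, and $|z_m|\ge c\gamma_m\delta/\log W$ by
(\ref{psi}). Using (\ref{sizes}) and $\beta\to0$, we obtain
\begin{equation}\label{ends}
K_\xi^mf_\xi=z_m\big(\psi\otimes1+o(1)\big),\qquad k\le m\le 2k.
\end{equation}

\noindent\textit{Step 2: stability.}
In Steps 2--4 we take $M_\ell$, $R$, $\mu_\ell$, $\beta$, $\theta$ and $S$ for the
block length $k$, and set $\kappa=k/n$. By (\ref{key3}),
$\gamma_k^{-1}M_0=\Pi+o(1)$. The resolvent
$(z-\Pi)^{-1}=\Pi/(z-1)+(1-\Pi)/z$ is bounded on the circle $|z-1|=1/2$. Hence the
Riesz projection satisfies
\[
P=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-\gamma_k^{-1}M_0)^{-1}dz=\Pi+o(1).
\]
So $P$ has rank one, commutes with $M_0$, and
\[
M_0P=\lambda P,\qquad \lambda=\gamma_k(1+o(1)),\qquad
\lambda^{-1}M_0(1-P)=o(1).
\]
In particular $\varphi=P\psi=\psi+o(1)$ satisfies $M_0\varphi=\lambda\varphi$. Note
that $\lambda$ does not depend on $\xi$, and that $\delta/|\lambda|\to0$ by
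(\ref{sizes}).

Let $\mathcal P=P\otimes1$, and introduce on $\mathcal H$ the Hilbert norm
\[
\|u\|_*^2=\|\mathcal Pu\|^2+\|(1-\mathcal P)u\|^2,\qquad
c\|u\|\le\|u\|_*\le C\|u\|.
\]
In this norm $\lambda^{-1}M_0\otimes1$ is a contraction. Since $\mathcal P$ acts
only on the variables $(a,b)$, the operator $e^{-i\beta\hat\nu}$ is still an
isometry of $\mathcal H_0$, and the subspaces $L_2[D]\otimes\mathrm{Ran}\,Q_\ell$
and $\mathcal H_0^\perp$ are still mutually orthogonal. By (\ref{key2}), for all
$\ell$ at once,
\[
\|\lambda^{-1}M_\ell\otimes Q_\ell\|_*
\le\mu_\ell+\frac{C\delta}{|\lambda|}(1-\mu_\ell)\le1.
\]
Also $\|\lambda^{-1}R\|_*\le1$ by (\ref{key3}). Now (\ref{key1}) shows that
$T=\lambda^{-1}K_\xi^k$ satisfies $\|T\|_*\le1+o(\kappa)$. Therefore
\begin{equation}\label{stab}
\|T^j\|\le C,\qquad 0\le j\le1/\kappa.
\end{equation}

\noindent\textit{Step 3: iteration.}
For $g\in L_2[\mathbb S^2]$ with $\|g\|\le1$, (\ref{key1}) gives
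\[
T(\varphi\otimes g)-\varphi\otimes Sg
=e^{-i\beta\hat\nu}\sum_{\ell\ge0}\lambda^{-1}(M_\ell-\mu_\ell M_0)\varphi
\otimes Q_\ell g+o(\kappa).
\]
By (\ref{key2}) and orthogonality, the norm of the sum is at most
$C\delta|\lambda|^{-1}\|g-e^{-\theta\Delta_U}g\|$. Take $g=S^j1$. As $S$ is a
contraction, $\|g-Sg\|\le\|1-S1\|\le|\beta|$, and hence
$\|g-e^{-\theta\Delta_U}g\|\le2|\beta|\le C\kappa$. It follows that, uniformly in
$j$,
\[
T(\varphi\otimes S^j1)=\varphi\otimes S^{j+1}1+o(\kappa).
\]
Write $n-1=(N+1)k+m$ with $k\le m<2k$, so that $0\le1-N\kappa\le 3\kappa$.
Telescoping and (\ref{stab}) yield
\[
T^N(\varphi\otimes1)=\varphi\otimes S^N1+o(1).
\]
We combine this with the symmetry of the kernel (\ref{K}), with (\ref{ends}) and
(\ref{stab}), and with $\varphi=\psi+o(1)$, $\int_D\psi^2=1$:
\[
(K_\xi^{n-1}f_\xi,\bar f_\xi)
=\lambda^N\big(T^NK_\xi^kf_\xi,\overline{K_\xi^mf_\xi}\,\big)
=\lambda^Nz_kz_m\big((S^N1,1)+o(1)\big).
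\]
The factor $\lambda^Nz_kz_m$ is nonzero and independent of $\xi$, and $S1=1$ when
$\xi=0$. Since $n\varepsilon^2\to0$, Proposition \ref{p:repr} gives
\begin{equation}\label{almost}
\bar F_2(\xi)=(S^N1,1)+o(1).
\end{equation}

\noindent\textit{Step 4: the product formula.}
For fixed $C^*$ and $\xi$, Trotter's formula turns (\ref{almost}) into
(\ref{main}). Here is a bound that is uniform in both. The operator
$\mathcal A=C^*\Delta_U+i\pi\xi\hat\nu$ generates a contraction semigroup
$e^{-s\mathcal A}$, and $\kappa\mathcal A=\theta\Delta_U+i\beta\hat\nu$.
Differentiating $e^{-is\beta\hat\nu}e^{-s\theta\Delta_U}e^{-(1-s)\kappa\mathcal A}$
in $s\in[0,1]$, we get
\[
\|S-e^{-\kappa\mathcal A}\|
\le|\beta|\sup_{0\le s\le\theta}\big\|[e^{-s\Delta_U},\hat\nu]\big\|
\le2|\beta|\sqrt\theta=o(\kappa).
\]
The second inequality is the Schur test: the kernel $p_s$ of $e^{-s\Delta_U}$
satisfies $\int p_s(v,v')|v-v'|^2dv'=2-2e^{-2s}\le4s$, and
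$|\nu(v)-\nu(v')|\le|v-v'|$ for $v,v'\in\mathbb S^2$. Consequently
\[
\|S^N1-e^{-\mathcal A}1\|\le N\,o(\kappa)+(1-N\kappa)\|\mathcal A1\|=o(1),
\]
because $\|\mathcal A1\|\le\pi|\xi|$. Together with (\ref{almost}) this proves
Theorem \ref{thm:main}. $\Box$

\subsection{Proof of Theorem \ref{thm:key}}

Each step below is an estimate on good paths, which Lemma \ref{l:path} converts
into an estimate of operator norms.

\medskip
\noindent\textit{Localization and the dependence on $\xi$.}
Let $\chi_0,\chi_\pm$ be the indicators of $\Omega_0,\Omega_\pm$. These three sets
are at distance at least $c$ from each other. If a good path does not begin and
end in the same set, then one of its endpoints lies outside all three. In that
case $d(B_s)\ge\delta$ for all $s$, and (\ref{decay}) gives
\[
|\Phi_\xi|\le e^{-cm\delta^2}=O(W^{-\infty}).
\]
Next, on every good path
\[
\Phi_\xi=e^{-i\varepsilon m\Tr(B_0L)}\,\Phi_0+O(\delta m/n).
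\]
Up to an error $O(\delta m/n)$, the phase
$\varepsilon m\Tr(XL)=\varepsilon m(a-b)\nu$ equals $\beta\nu$ on $\Omega_0$ and $0$
on $\Omega_\pm$. By (\ref{sizes}), terms $O(W^{-\infty})$ are also $O(\delta m/n)$.
Hence
\begin{equation}\label{loc}
K_\xi^m=e^{-i\beta\hat\nu}\chi_0K_0^m\chi_0+R+O(\delta m/n),\qquad
R:=\chi_+K_0^m\chi_++\chi_-K_0^m\chi_-.
\end{equation}

\noindent\textit{The dependence on $\ell$.}
Using the planar Brownian motion of (\ref{skew}), define
\[
M_\ell=\mathbf 1_D\,\T\big[\mathbf 1_{\rm good}\,\Phi_0\,e^{-\ell(\ell+1)A}\big]\,
\mathbf 1_D.
\]
A good path starting in $D$ stays within $3\delta$ of $(a_+,a_-)$, so it never
meets the line $a=b$. The functionals in (\ref{skew}) are bounded by $1$, so bad
paths contribute $O(W^{-\infty})$ uniformly in $\ell$. Thus
$\chi_0K_0^m\chi_0=\sum_\ell M_\ell\otimes Q_\ell+O(W^{-\infty})$, and (\ref{loc})
becomes (\ref{key1}).

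On a good path starting in $D$ we have $a_s-b_s=2a_++O(\delta)$, and so
$A=\theta(1+O(\delta))$. With $x=\theta\ell(\ell+1)$ this gives
\[
|e^{-\ell(\ell+1)A}-\mu_\ell|\le C\delta\,xe^{-x/2}\le C\delta\,(1-e^{-x}),
\]
since $x\le2\sinh(x/2)$. The functional defining $M_\ell-\mu_\ell M_0$ vanishes on
bad paths, so (\ref{key2}) follows.

\medskip
\noindent\textit{The Gaussian approximation.}
Let $q=\omega^2(a-a_+)^2+\bar\omega^2(b-a_-)^2$. Along a good path starting in $D$,
(\ref{taylor}) and $|w(a_+)|=1$ give $f=e^{-q/4+O(\delta^3)}$. Moreover
$|\nabla q|\le C\delta$ there, so $q$ varies by $O(\delta^3)$ over each interval
$[(j-1)h,jh]$. Therefore
\[
\Phi_0=\exp\Big\{-\frac{W^2}2\int_0^tq(B_s)\,ds\Big\}+O(m\delta^3).
\]
The exponential has modulus at most $1$ on all paths, since $\Re q\ge0$, and it
factorizes over the two coordinates. Lemmas \ref{l:path} and \ref{l:osc} yield
\[
M_0=\mathbf 1_D(G_\omega\otimes G_{\bar\omega})\mathbf 1_D+O(m\delta^3)
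=\gamma_m\Pi+O(\gamma_m^2).
\]
Here we used
$\mathbf 1_D(\Pi_\omega\otimes\Pi_{\bar\omega})\mathbf 1_D=\Pi+O(W^{-\infty})$ and
$m\delta^3\le\gamma_m^2$, see (\ref{sizes}).

Within $3\delta$ of $X_+$, (\ref{taylor}) gives
$f=w(a_+)^2e^{-\omega^2|X-X_+|^2/4+O(\delta^3)}$. The same argument, applied to the
four-dimensional Brownian motion of (\ref{path}) in orthonormal coordinates
centered at $X_+$, shows that
\[
\chi_+K_0^m\chi_+=w(a_+)^{4m}\,\chi_+G_\omega^{\otimes4}\chi_++O(m\delta^3)
=O(\gamma_m^2),
\]
because $\|G_\omega\|\le C\gamma_m^{1/2}$. The point $X_-$ is treated identically,
with $\bar\omega$ in place of $\omega$. This proves (\ref{key3}), and with it
Theorem \ref{thm:key}. $\Box$

\end{document}
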